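\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Perturbation by the maximum principle]{The $L^p$ Dirichlet problem for non-divergence form operators:\\ perturbation by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
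\keywords{non-divergence form elliptic operators, Carleson perturbation, $L^p$ Dirichlet problem, maximum principle}
\thanks{2020 {\it Mathematics Subject Classification} 35J25, 42B37}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dindo\v{s} and Wall that, for non-divergence form operators on a Lipschitz domain, solvability of the $L^p$ Dirichlet problem survives a small Carleson perturbation of the coefficients, with the same $p$. The proof bounds a power of a positive solution of the perturbed equation, pointwise, by a solution of the unperturbed one. It uses no square function estimates, good-$\lambda$ inequalities, adjoint solutions or weights. It also shows that the perturbation may have Carleson norm as large as $c\,C_p^{-2}$, where $C_p$ is the solvability constant of the unperturbed operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the perturbation theory of the $L^p$ Dirichlet problem that goes back to Dahlberg \cite{D}. The non-divergence form version of his theorem is due to Dindo\v{s} and Wall \cite{DW}. Our aim is to prove it with little more than the maximum principle.

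We work in a bounded Lipschitz domain $D\subset\R^n$, $n\ge2$, with operators $\cL=a^{ij}(x)\partial_{ij}$. The matrix $A=(a^{ij})$ is always symmetric and measurable. It has \emph{ellipticity constant} $\lambda$ if
\[
\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\lambda^{-1}|\xi|^2\qquad\text{for all }x,\xi .
\]
Solutions, subsolutions and supersolutions are understood to lie in $W^{2,n}_{loc}$.

\begin{definition}
The property $\mathcal D_p$, $1<p<\infty$, holds for $\cL$ if every $g\in C(\partial D)$ is the boundary value of a unique solution $u\in C(\overline D)$ of $\cL u=0$, and
\begin{equation}\label{E:Dp}
\norm{N_\alpha u}_p\le C_p\norm{g}_p
\end{equation}
with $C_p$ independent of $g$.
\end{definition}

Here $\norm{\cdot}_p$ is the $L^p$ norm for surface measure $\sigma$, and $\delta(x)=\dist(x,\partial D)$. The function $N_\alpha u(Q)$ is the supremum of $|u|$ over the truncated cone
\[
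\{x\in D:\ |x-Q|\le(1+\alpha)\delta(x),\ |x-Q|<r^*\},
\]
where $\alpha,r^*>0$ are fixed along with $D$.

For divergence form operators the basic results are those of Dahlberg \cite{D} and of Fefferman, Kenig and Pipher \cite{FKP}. Later treatments, which also cover rougher domains, include \cite{CHM} and \cite{FP}. In non-divergence form, Rios \cite{R} showed that a Carleson perturbation preserves solvability for some exponent, and \cite{DW} showed that a small one preserves the exponent itself.

The proof in \cite{DW} follows \cite{FKP}. The difference of two solutions is bounded by an area function of the perturbed solution, and that area function is then controlled through a good-$\lambda$ inequality. This requires normalized adjoint solutions, the comparison of the Green's function with harmonic measure, the area integral estimates of \cite{EK}, and the main local estimate of \cite{R}.

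We avoid all of this by perturbing $u^q$, for some $q>1$, instead of $u$. If $u>0$ and $\cL_1u=0$, then
\begin{equation}\label{E:chain}
\cL_0(u^q)=qu^{q-1}\cL_0u+q(q-1)u^{q-2}A_0\nabla u\cdot\nabla u,
\end{equation}
and $\cL_0u=(a_0^{ij}-a_1^{ij})\partial_{ij}u$. On a Whitney ball where $|A_0-A_1|\le a$, the first term in \eqref{E:chain} is on average of size $au^{q-1}|\nabla u|/\delta$. The second term is non-negative and absorbs it, up to an error $a^2u^q/\delta^2$. This error contains no derivative of $u$, so Carleson's embedding theorem handles it. Lemma \ref{L:compare} makes this precise.

Several ingredients are borrowed. Treating $\cL_0u$ as a source term and absorbing it at the end is the scheme of \cite{FKP,R,DW}. The density $u^{q-2}|\nabla u|^2$ is that of the $p$-adapted square function of \cite{DPP}, and paying for an error with convexity is the usual Bellman function idea. That the Dirichlet problem controls potentials of interior data is, in divergence form, a theme of \cite{MPT}. The self-improvement in Lemma \ref{L:open} is known from Gehring's lemma \cite{G} and \cite[Theorem 2.2]{R}. We prove it directly, by a level set argument and an iteration in the manner of Rubio de Francia. Step 3 of Section \ref{S:proof} is a barrier proof of what we need from \cite[Lemma 2.15]{R}. We have not found the pointwise comparison of Lemma \ref{L:compare} in the literature.

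Section 2 fixes definitions and Section 3 states the results. Section 4 lists the classical facts we use. Section 5 derives the perturbation theorem from two lemmas, and Section 6 recalls its application to the oscillation condition. The two lemmas are proved in Sections 7 and 8.

\section{Basic definitions}

We write $B(x,r)$ for an open ball and $kB$ for the concentric dilate of a ball $B$. For $Q\in\partial D$ put $\Delta_r(Q)=B(Q,r)\cap\partial D$ and $T_r(Q)=B(Q,r)\cap D$. The \emph{Carleson norm} of a function $f\ge0$ on $D$ is
\[
\norm{f}_{\mathcal C}=\sup_{Q\in\partial D,\ r>0}\frac1{\sigma(\Delta_r(Q))}\int_{T_r(Q)}f\,dx .
\]

We say that $A\in\BMO_\rho$, \emph{at scale} $\zeta>0$, if every entry of $A$ has mean oscillation at most $\rho$ on every ball $B$ of radius less than $\zeta$ with $2B\subset D$. The class in \cite{DW} imposes this on all small balls, so it is contained in ours.

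A Lipschitz domain is a connected open set which near each boundary point is, after a rotation, the region above a Lipschitz graph. In particular $\sigma(\Delta_r(Q))$ is comparable to $r^{n-1}$ for $r\le\operatorname{diam}D$. Moreover, there is $\beta=\beta(D)>0$ such that for each $x\in D$ some point $z$ satisfies
\begin{equation}\label{E:exterior}
|z-x|\le2\delta(x),\qquad \dist(z,D)\ge\beta\delta(x).
\end{equation}

\section{Main results}

The following is Theorem 3.1 of \cite{DW}, with an explicit threshold.

\begin{theorem}\label{T:perturbation}
There is $\rho_0=\rho_0(n,\lambda)>0$ with the following property. Let $\cL_k=a^{ij}_k\partial_{ij}$, $k=0,1$, be operators on a bounded Lipschitz domain $D$. Suppose that $A_0$ has ellipticity constant $\lambda$ and lies in $\BMO_\rho$ for some $\rho<\rho_0$. Suppose also that $\mathcal D_p$ holds for $\cL_0$ with constant $C_p$, for some $1<p<\infty$. Put
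\[
\mathbf a(x)=\sup_{B(x,\delta(x)/2)}|A_0-A_1|,\qquad \epsilon_0=\norm{\mathbf a^2/\delta}_{\mathcal C}.
\]
If $\epsilon_0<M:=c(n,\lambda,p,D)\,C_p^{-2}$, then $\mathcal D_p$ holds for $\cL_1$.
\end{theorem}

\begin{remark}
The number $\rho_0$ does not depend on $p$, and $M$ depends neither on $\rho$ nor on the scale $\zeta$. The constant in \eqref{E:Dp} for $\cL_1$ may depend on $\zeta$.
\end{remark}

In \cite[Theorem 3.2]{DW} the perturbation theorem is combined with \cite{DPP} to give the following application.

\begin{corollary}\label{C:osc}
Let $1<p<\infty$, let $\cL$ have ellipticity constant $\lambda$, and let $\mathbf o(x)$ be the oscillation of $A$ on $B(x,\delta(x)/2)$. If the Lipschitz constant of $D$ and the norm $\norm{\mathbf o^2/\delta}_{\mathcal C}$ are small enough, then $\mathcal D_p$ holds for $\cL$.
\end{corollary}

\begin{remark}
The bound on the Lipschitz constant depends on $n,p,\lambda$. The bound on the Carleson norm also depends on $D$, through $M$. The same dependence enters the deduction in \cite{DW}, although it is not displayed there.
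\end{remark}

\section{Notation and technical preliminaries}

Constants $C$, $c$, and those implicit in $\ls$ and $\approx$, depend only on $n,\lambda,p,D$ unless we say otherwise. In this section $\cL$ is any operator with ellipticity constant $\lambda/2$.

\subsection*{Classical estimates}
We take four facts as known.
\begin{enumerate}[(A)]
\item \emph{Maximum principle} \cite[Theorem 9.1]{GT}. If $\Omega$ is open with diameter $d<\infty$, $v\in C(\overline\Omega)$ and $\cL v\ge-f$ in $\Omega$, then $v\le\max_{\partial\Omega}v+Cd\norm{f}_{L^n(\Omega)}$.

\item \emph{Krylov--Safonov estimates} \cite[Corollaries 9.25 and 9.29]{GT}. A non-negative solution in $2B$ satisfies $\sup_Bu\le C\inf_Bu$. A solution $u\in C(\overline D)$ with Lipschitz boundary data $g$ is H\"older continuous on $\overline D$, with exponent and norm controlled by $n,\lambda,D,g$ alone.
\end{enumerate}
There is $\rho_0=\rho_0(n,\lambda)>0$ such that the next two hold whenever $A\in\BMO_{2\rho_0}$ at some scale $\zeta$. This is the $\rho_0$ of Theorem \ref{T:perturbation}.
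\begin{enumerate}[(A)]\setcounter{enumi}{2}
\item \emph{Interior estimate.} If $B$ has radius $r<\zeta/2$, $4B\subset D$ and $\cL u=0$ in $2B$, then $r\norm{\nabla^2u}_{L^n(B)}\le C\osc_{2B}u$.

\item \emph{Existence.} Let $\Omega$ be $D$ or a ball with closure in $D$. For $f\in L^n(\Omega)$ and $g\in C(\partial\Omega)$ there is a unique $v\in C(\overline\Omega)\cap W^{2,n}_{loc}(\Omega)$ with $\cL v=f$ in $\Omega$ and $v=g$ on $\partial\Omega$.
\end{enumerate}
These two come from the $W^{2,n}$ theory of \cite{CFL1,CFL2}; see \cite[Theorems 2.4 and 2.5]{R} for small $\BMO$ coefficients. Interior regularity of $A$ suffices for (D), by mollifying $A$ and using \cite[Theorem 9.30 and Corollary 9.29]{GT}. The $\BMO$ hypothesis is used only through (C) and (D).

When (D) holds, the solution with data $g$ is $Pg(x)=\int g\,d\omega^x$, where $\omega^x$ is a probability measure on $\partial D$. The same formula defines $Pg$ for bounded Borel $g$. This is again a solution in $D$, as one sees from (B) and (C) by approximating $g$ in $L^1(\omega^x)$. We write $P_k$ for the operator $P$ belonging to $\cL_k$.

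\subsection*{Cones}
It is convenient to use wide cones without truncation. Put
\[
\Delta_x=\partial D\cap B(x,6\delta(x)),\qquad Nu(Q)=\sup\{|u(x)|:\ x\in D,\ Q\in\Delta_x\}.
\]
Then $\sigma(\Delta_x)\approx\delta(x)^{n-1}$, and $Nu$ is lower semicontinuous.

For solutions, $\norm{Nu}_p\approx\norm{N_\alpha u}_p$. Indeed, changing the aperture changes the norm by a bounded factor \cite[Chapter II, \S2]{S}. The truncation does not affect points with $\delta\le t:=r^*/(2+2\alpha)$, and at the remaining points (A) gives $|u|\le\max_{\delta=t}|u|\ls\norm{N_\alpha u}_p$. We therefore work with $N$ from now on.

\subsection*{A barrier}
All the boundary estimates below come from the classical radial barrier.

\begin{lemma}\label{L:barrier}
For each $x\in D$ there is $\theta_x\in C^2(\R^n)$, independent of $\cL$, such that $0\le\theta_x\le1$ and
\[
\cL\theta_x\ge0\text{ in }D,\qquad \theta_x=0\text{ off }B(x,6\delta(x)),\qquad \theta_x\ge c_0\text{ on }B(x,\delta(x)).
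\]
Here $c_0=c_0(n,\lambda,D)>0$. Consequently, when (D) holds,
\begin{equation}\label{E:lower}
P\one_{\Delta_x}\ge P\theta_x\ge c_0\quad\text{on }B(x,\delta(x)).
\end{equation}
\end{lemma}

\begin{proof}
Take $z$ from \eqref{E:exterior}. Put $R=4\delta(x)$, $\psi(y)=1-|y-z|^2/R^2$ and $\theta_x=\psi_+^k$ with $k\ge3$. Where $\psi>0$,
\[
\cL\theta_x=2kR^{-2}\psi^{k-2}\big(2(k-1)R^{-2}A(y-z)\cdot(y-z)-\psi\tr A\big).
\]
In $D$ we have $|y-z|\ge\beta R/4$, so this is non-negative for $k=k(n,\lambda,\beta)$ large. The other properties hold with $c_0=(7/16)^k$. Finally $P\theta_x\ge\theta_x$ by (A), which gives \eqref{E:lower}.
\end{proof}

\subsection*{Whitney balls}
By Vitali's lemma we can cover $D$ by balls $B_j=B(x_j,r_j)$, $r_j=\delta(x_j)/20$, such that the $\frac15B_j$ are disjoint. Then $16B_j\subset D$, the balls $4B_j$ have bounded overlap, and a compact subset of $D$ meets only finitely many $B_j$. Write
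\[
\theta_j=\theta_{x_j},\qquad \Delta^j=\Delta_{x_j},\qquad a_j=\sup_{4B_j}|A_0-A_1|.
\]
Since $a_j\le\mathbf a$ on $B_j$, we have
\begin{equation}\label{E:packing}
\sum_{x_j\in T_r(Q)}a_j^2\,\sigma(\Delta^j)\ls\int_{T_{2r}(Q)}\frac{\mathbf a^2}{\delta}\,dx\ls\epsilon_0r^{n-1}.
\end{equation}
In particular $a_j^2\ls\epsilon_0$ for every $j$. Carleson's embedding theorem \cite[Chapter II, \S2]{S} turns \eqref{E:packing} into
\begin{equation}\label{E:embed}
\sum_ja_j^2\,\sigma(\Delta^j)F(x_j)\ls\epsilon_0\int_{\partial D}NF\,d\sigma\qquad\text{for all }F\ge0 .
\end{equation}

\section{Proof of the perturbation theorem}\label{S:proof}

Let $A_0\in\BMO_\rho$ at scale $\zeta$. After decreasing $\zeta$ we may assume that $\{\delta>\zeta\}$ is not empty. For $0<\tau<\zeta$ let $\cL^{(\tau)}$ have the coefficients $A_1$ on the layer $\{\tau<\delta<\zeta\}$ and $A_0$ elsewhere. Let $\widetilde\cL$ have the coefficients $A_1$ on $\{\delta<\zeta\}$ and $A_0$ elsewhere.

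We have $\sup_D|A_0-A_1|^2\ls\epsilon_0$, and $C_p\ge1$ (take $g=1$). So, if the constant in $M$ is small, $\cL_1$, $\cL^{(\tau)}$ and $\widetilde\cL$ all have ellipticity constant $\lambda/2$ and coefficients in $\BMO_{2\rho_0}$ at scale $\zeta$. Thus (A)--(D) apply to them, and only the estimate \eqref{E:Dp} remains to be proved.

By hypothesis there is $K$, with $1\le K\ls C_p$, such that
\begin{equation}\label{E:K}
\norm{NP_0g}_p\le K\norm g_p\qquad\text{for }g\in C(\partial D).
\end{equation}
We need two lemmas, whose proofs are postponed to Sections \ref{S:compare} and \ref{S:open}.

\begin{lemma}\label{L:compare}
Let $1<q\le2$, and let $u$ solve $\cL^{(\tau)}u=0$ with continuous boundary data $g>0$. Let $J$ be the finite set of $j$ for which $B_j$ meets $\{\tau<\delta<\zeta\}$. Then
\[
u^q\le P_0\Big(g^q+\frac{C}{q-1}\,H\Big)\ \text{ in }D,\qquad\text{where }H=\sum_{j\in J}a_j^2\,u(x_j)^q\,\theta_j .
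\]
The constant $C$ does not depend on $q$, $\tau$ or $\zeta$.
\end{lemma}

\begin{lemma}\label{L:open}
There is $c>0$ such that $q=1+c/K$ satisfies $q\le\min(2,p)$ and
\[
\norm{NP_0f}_{p/q}\le4K\norm f_{p/q}\qquad\text{for all continuous }f\ge0 .
\]
\end{lemma}

Fix this $q$ and put $s=p/q$. Fix also a positive Lipschitz function $g$ on $\partial D$.

\medskip
\emph{Step 1: the operators $\cL^{(\tau)}$.} Let $u=u^{(\tau)}$ be the solution for $\cL^{(\tau)}$ with data $g$. We estimate $H$ by duality. Let $\phi\ge0$ with $\norm\phi_{s'}=1$, and put
\[
F(x)=\frac{u(x)^q}{\sigma(\Delta_x)}\int_{\Delta_x}\phi\,d\sigma .
\]
Then $NF\ls(Nu)^q\,\mathcal M\phi$, where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\partial D$. Since $s'\ge p'$, we have $\norm{\mathcal M\phi}_{s'}\ls1$. As $\theta_j\le\one_{\Delta^j}$ on $\partial D$, \eqref{E:embed} gives
\[
\int_{\partial D}H\phi\,d\sigma\le\sum_ja_j^2\,\sigma(\Delta^j)F(x_j)\ls\epsilon_0\int_{\partial D}(Nu)^q\mathcal M\phi\,d\sigma\ls\epsilon_0\norm{Nu}_p^q .
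\]
Hence $\norm H_s\ls\epsilon_0\norm{Nu}_p^q$. The two lemmas now yield
\[
\norm{Nu}_p^q=\norm{N(u^q)}_s\le4K\norm g_p^q+CK^2\epsilon_0\norm{Nu}_p^q .
\]
Choose the constant in $M$ so that $CK^2\epsilon_0\le1/2$. The left side is finite because $u$ is bounded, so
\begin{equation}\label{E:uniform}
\norm{Nu^{(\tau)}}_p\le8K\norm g_p .
\end{equation}

\emph{Step 2: the limit $\tau\to0$.} Let $\tilde u$ be the solution for $\widetilde\cL$ with data $g$. By the H\"older estimate in (B), the supremum of $|u^{(\tau)}-\tilde u|$ over $\{\delta\le\tau\}$ tends to $0$ with $\tau$. On $\{\delta>\tau\}$ the two functions solve the same equation. By (A), $u^{(\tau)}\to\tilde u$ uniformly in $D$, and so $\tilde u$ also satisfies \eqref{E:uniform}.

\medskip
\emph{Step 3: the operator $\cL_1$.} Let $u=P_1g$, and let $m$ be the maximum of $u$ on $\{\delta\ge\zeta/7\}$. By (A) it is attained at a point $x$ with $\delta(x)=\zeta/7$. In $\Omega=\{y\in D:\delta(y)<\zeta\}$ the function $u-\tilde u+m\theta_x$ is an $\cL_1$-subsolution. It is at most $m$ on $\partial D$, where $u=\tilde u$. It is also at most $m$ on $\{\delta=\zeta\}$, where $\theta_x=0$. Therefore
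\[
u-\tilde u+m\theta_x\le m\quad\text{in }\Omega .
\]
It follows that $u\le\tilde u+m$ in all of $D$. Evaluating at $x$ gives
\[
c_0m\le\tilde u(x)\le\sigma(\Delta_x)^{-1/p}\norm{N\tilde u}_p .
\]
Hence $\norm{NP_1g}_p\le C(\zeta)K\norm g_p$.

For a general $g\in C(\partial D)$, use $|P_1g|\le P_1|g|$ and approximate $|g|$ uniformly by positive Lipschitz functions. This proves Theorem \ref{T:perturbation}. \qed

\section{Proof of Corollary \ref{C:osc}}

This section is the smoothing argument of \cite{DPP} and \cite[Section 6]{DW}, and nothing in it is new. As in \cite{DW}, we use \cite[Corollary 2.5]{DPP} in the following form. If the Lipschitz constant of $D$ and the Carleson norm of $x\mapsto\sup_{B(x,\delta(x)/2)}\delta|\nabla A|^2$ are small in terms of $n,p,\lambda$, then $\mathcal D_p$ holds for $a^{ij}\partial_{ij}$, with $C_p$ bounded in terms of $n,p,\lambda,D$.

Take a smooth partition of unity $\chi_j\ge0$, supported in $2B_j$, with $|\nabla\chi_j|\ls1/r_j$. Put
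\[
A_0=\sum_j\chi_jA(x_j),\qquad f=|A-A_0|+\delta|\nabla A_0| .
\]
Then $A_0$ has ellipticity constant $\lambda$, and $f(y)\ls\mathbf o(z)$ whenever $|z-y|\le\delta(y)/10$. Hence
\[
f^*(x)^2:=\sup_{B(x,\delta(x)/2)}f^2\ls\delta(x)^{-n}\int_{B(x,2\delta(x)/3)}\mathbf o^2\,dz .
\]
By Fubini's theorem, $\norm{(f^*)^2/\delta}_{\mathcal C}$ and $\sup f^2$ are both $\ls\norm{\mathbf o^2/\delta}_{\mathcal C}$. If this is small, the quoted result applies to $A_0$. Also $\osc_BA_0\ls\sup f$ whenever $2B\subset D$, so $A_0\in\BMO_\rho$ with $\rho<\rho_0$. Theorem \ref{T:perturbation} with $A_1=A$ completes the proof. \qed

\section{Proof of Lemma \ref{L:compare}}\label{S:compare}

Write $|\xi|_0^2=A_0\xi\cdot\xi$. For $f\in L^n(D)$, let $Gf$ be the solution of $\cL_0v=-f$ that vanishes on $\partial D$. We need an upper bound and a lower bound for such potentials.

\begin{lemma}\label{L:upper}
If $f\ge0$ vanishes outside $B_j$, then $Gf\ls r_j\norm f_{L^n}$ in $D$.
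\end{lemma}

\begin{proof}
By (A), the maximum $m\ge0$ of $Gf$ is attained on $\overline{B_j}$. On the boundary of $\Omega=D\cap B(x_j,6\delta(x_j))$ we have $Gf+m\theta_j\le m$, because at each point one of the two terms vanishes. By (A), $Gf+m\theta_j\le m+Cr_j\norm f_{L^n}$ in $\Omega$. At the maximum point this gives $c_0m\le Cr_j\norm f_{L^n}$.
\end{proof}

\begin{lemma}\label{L:osc}
Let $B$ be a ball of radius $r$ with $\overline{2B}\subset D$. Let $u,v\in W^{2,n}(2B)$ satisfy $v\ge0$ and $\cL_0v\le-|\nabla u|_0^2$. Then
\[
\osc_Bu\ls\big(\inf_Bv\big)^{1/2}+E,\qquad\text{where }E=r\norm{\cL_0u}_{L^n(2B)} .
\]
\end{lemma}

\begin{proof}
Write $u=h+e$, where $\cL_0h=0$ in $2B$ and $e=0$ on $\partial(2B)$. By (A), $|e|\ls E$. Fix $x\in B$, and subtract a constant from $u$ and $h$ so that $h(x)=0$. Let $w$ be the $\cL_0$-solution in $2B$ with boundary values $h^2$. Since $h^2$ is a subsolution, $h^2\le w$.

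From $|\nabla h|_0^2\le2|\nabla u|_0^2+2|\nabla e|_0^2$ we get
\[
\cL_0(h^2-2e^2)=2|\nabla h|_0^2-4|\nabla e|_0^2-4e\,\cL_0u\le4|\nabla u|_0^2+CE\,|\cL_0u| .
\]
So $Z=w-h^2+2e^2-4v$ satisfies $\cL_0Z\ge-CE|\cL_0u|$ in $2B$, and $Z\le0$ on $\partial(2B)$. By (A), $Z\le CE^2$. In particular $w(x)\le4v(x)+CE^2$. Harnack's inequality now gives
\[
\sup_Bh^2\le\sup_Bw\ls w(x)\ls v(x)+E^2 .
\]
Since $\osc_Bu\le2\sup_B|h|+CE$ and $x\in B$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:compare}]
Put $u_j=u(x_j)$. By Harnack's inequality, $u\approx u_j$ on $8B_j$. We have $\cL_0u=(\cL_0-\cL^{(\tau)})u$. This vanishes outside $\bigcup_{j\in J}B_j$, and on $4B_j$ it is bounded in absolute value by $Ca_j|\nabla^2u|$. For $j\in J$ we have $8r_j<\zeta$, so (C), applied to $\cL^{(\tau)}$, gives
\begin{equation}\label{E:local}
r_j\norm{\cL_0u}_{L^n(B_j)}\ls a_j\osc_{2B_j}u,\qquad r_j\norm{\cL_0u}_{L^n(4B_j)}\ls a_ju_j .
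\end{equation}
For $j\in J$ define
\[
w_j=G\big(|\cL_0u|\one_{B_j}\big),\qquad v_j=G\big(|\nabla u|_0^2\one_{4B_j}\big).
\]
The second definition makes sense because $W^{2,n}_{loc}\subset W^{1,2n}_{loc}$.

Apply Lemma \ref{L:upper} to $w_j$ and Lemma \ref{L:osc} on the ball $2B_j$ with $v=v_j$. Together with \eqref{E:local} they give
\[
\sup_Dw_j\ls a_j\osc_{2B_j}u\ls a_j\big(\inf_{2B_j}v_j\big)^{1/2}+a_j^2u_j .
\]
By Young's inequality and \eqref{E:lower}, for every $0<t\le1$,
\begin{equation}\label{E:key}
w_j\le\frac{t}{u_j}\,v_j+\frac Ct\,a_j^2u_j\,P_0\theta_j
\end{equation}
on $\overline{B_j}$. In $D\setminus\overline{B_j}$ the left side is an $\cL_0$-solution that vanishes on $\partial D$, and the right side is a non-negative supersolution. By (A), \eqref{E:key} holds in all of $D$.

By \eqref{E:chain} and the bounded overlap of the balls $4B_j$, there are constants $0<c_1\le C_1$ such that
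\[
\cL_0(u^q)\ge\sum_{j\in J}\Big(c_1(q-1)u_j^{q-2}|\nabla u|_0^2\one_{4B_j}-C_1u_j^{q-1}|\cL_0u|\one_{B_j}\Big).
\]
With $t=c_1(q-1)/C_1$, this says that
\[
u^q-C_1\sum_{j\in J}u_j^{q-1}\Big(w_j-\frac t{u_j}v_j\Big)
\]
is an $\cL_0$-subsolution. The sum is finite, so this function is continuous on $\overline D$ and equals $g^q$ on $\partial D$. It is therefore at most $P_0(g^q)$. Now \eqref{E:key} gives $u^q\le P_0(g^q)+Ct^{-1}P_0H$, as required.
\end{proof}

\section{Proof of Lemma \ref{L:open}}\label{S:open}

Put $Tg=NP_0g$. Let $\mathcal F$ be the class of bounded, non-negative, lower semicontinuous functions on $\partial D$. Then $T$ maps $\mathcal F$ into itself, and $\sup Tg\le\sup g$. Each $g\in\mathcal F$ is an increasing limit of non-negative continuous functions, and $P_0$ and $T$ preserve increasing limits. So \eqref{E:K} extends to $\mathcal F$.

We claim that for $g\in\mathcal F$ and $q>1$,
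\begin{equation}\label{E:jensen}
P_0(g^q)\le(P_0g)^q+\kappa\,P_0\big((Tg)^q\big),\qquad \kappa=(q-1)/c_0 .
\end{equation}
By monotone convergence we may assume that $g$ is continuous. Let $h=P_0g$. We first show that, for $t>0$,
\begin{equation}\label{E:level}
P_0\big((g-t)_+\big)-(h-t)_+\le\frac t{c_0}\,P_0\one_{\{Tg\ge t\}}\quad\text{in }D.
\end{equation}
The left side is continuous on $\overline D$, vanishes on $\partial D$, and is at most $h-(h-t)_+\le t$. If $h(x)\ge t$, then $\Delta_x\subset\{Tg\ge t\}$, so the right side is at least $t$ at $x$ by \eqref{E:lower}. Thus \eqref{E:level} holds on $\{h\ge t\}$. On the open set $\{h<t\}$ both sides are solutions, and the right side is non-negative, so there \eqref{E:level} follows from (A).

Multiply \eqref{E:level} by $q(q-1)t^{q-2}$ and integrate over $t>0$. For $y\ge0$ we have
\[
q(q-1)\int_0^\infty(y-t)_+\,t^{q-2}\,dt=y^q=q\int_0^yt^{q-1}\,dt ,
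\]
so the result is \eqref{E:jensen}.

Now take $q=1+c/K$ with $c=\min(1,\,p-1,\,c_0/4)$. Since $K^{1/K}\le2$, we have $K^q\le2K$ and $\kappa\le\kappa K^q\le1/2$. Put $\Phi(g)=\norm{T(g^q)}_{p/q}$. Applying $N$ to \eqref{E:jensen} and taking norms, we obtain
\[
\Phi(g)\le K^q\norm g_p^q+\kappa\,\Phi(Tg).
\]
Iterate this inequality. The remainder $\kappa^k\Phi(T^kg)$ tends to $0$, because $T^kg\le\sup g$. Since $\norm{T^kg}_p\le K^k\norm g_p$, we conclude that
\[
\Phi(g)\le K^q\norm g_p^q\sum_{k\ge0}(\kappa K^q)^k\le4K\norm{g^q}_{p/q}.
\]
Taking $g=f^{1/q}$ proves the lemma. \qed

\begin{thebibliography}{CFL2}

\bibitem[CHM]{CHM} J. Cavero, S. Hofmann and J. M. Martell, \emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part I: Small and large perturbation for symmetric operators}, arXiv:1708.06541.

\bibitem[CFL1]{CFL1} F. Chiarenza, M. Frasca and P. Longo, \emph{Interior $W^{2,p}$ estimates for non divergence elliptic equations with discontinuous coefficients}, Ricerche Mat. \textbf{40} (1991), 149--168.

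\bibitem[CFL2]{CFL2} F. Chiarenza, M. Frasca and P. Longo, \emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. \textbf{336} (1993), 841--853.

\bibitem[D]{D} B. E. J. Dahlberg, \emph{On the absolute continuity of elliptic measures}, Amer. J. Math. \textbf{108} (1986), 1119--1138.

\bibitem[DPP]{DPP} M. Dindo\v{s}, S. Petermichl and J. Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. \textbf{249} (2007), 372--392.

\bibitem[DW]{DW} M. Dindo\v{s} and T. Wall, \emph{The $L^p$ Dirichlet problem for second-order, non-divergence form operators: solvability and perturbation results}, arXiv:1101.5389.

\bibitem[EK]{EK} L. Escauriaza and C. E. Kenig, \emph{Area integral estimates for solutions and normalized adjoint solutions to nondivergence form elliptic equations}, Ark. Mat. \textbf{31} (1993), 275--296.

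\bibitem[FKP]{FKP} R. Fefferman, C. E. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. \textbf{134} (1991), 65--124.

\bibitem[FP]{FP} J. Feneuil and B. Poggi, \emph{Generalized Carleson perturbations of elliptic operators and applications}, arXiv:2011.06574.

\bibitem[G]{G} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[MPT]{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, \emph{Solvability of the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, arXiv:2207.10554.

\bibitem[R]{R} C. Rios, \emph{The $L^p$ Dirichlet problem and nondivergence harmonic measure}, Trans. Amer. Math. Soc. \textbf{355} (2003), 665--687.

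\bibitem[S]{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
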